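\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}

\title{Robust Consensus of Linear Threshold Dynamics via Forced Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider binary agents on a directed weighted network that follow an
asynchronous threshold rule, driven by an unknown time-varying external field
with values in a given box. Arditti, Como, Fagnani, and Vanelli showed that a
graph-theoretic condition, indecomposability, characterizes almost sure
reachability of consensus for all such fields, and they gave conditions for
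absorption and for persistent oscillations. We give a short and self-contained
proof of their full theorem. Call an agent \emph{forced} if she would change her
state under every admissible field. Indecomposability says exactly that some
agent is forced whenever there is no consensus. Flipping forced agents first
upwards and then downwards leaves no agent forced, and in each unit of time the
agents' clocks carry out this procedure with probability bounded away from zero.
All four parts of the theorem follow from these facts, with no use of game
theory or lattice theory.
\end{abstract}

\section{Introduction}\label{sec:intro}

A network of agents seldom operates in isolation, and one would like to know
which of its collective behaviors survive disturbances that are known only
through bounds. Linear threshold dynamics (LTD) are a basic testbed for this
question. In these models, which go back to Granovetter \cite{Granovetter}, an
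agent adopts one of two states when enough of her neighbors hold it. For fixed
thresholds, Morris \cite{Morris} related contagion and the coexistence of the
two states to the cohesive subsets of the network.

Arditti, Como, Fagnani, and Vanelli \cite{ACFV} let the thresholds be moved by
an arbitrary external field ranging in a box. Their main theorem states that on
an \emph{indecomposable} network consensus is reached almost surely, whatever
the field does. It also gives conditions under which consensus is permanent, and
conditions under which the field can keep the network oscillating. Their
robustness results have since been applied to signed network games \cite{VACF}.

The proof in \cite{ACFV}, which is the only one we know of, rests on the theory
of super-modular games.\footnote{Comparisons with \cite{ACFV} and the numbering
of its statements refer to the arXiv version.} For a fixed field, it constructs
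the least and the greatest equilibria reachable from a configuration (Lemmas
4--6 and Proposition 2 there), and it relates indecomposability to the
equilibria of the whole family of games (Proposition 4 and Theorem 3). It then
freezes a field tailored to the initial configuration, distinguishes three cases
for the two extremal equilibria, and transfers a one-directional path from the
frozen field to all the other fields (Theorem 4).

The observation of this paper is that no field needs to be frozen. We work
directly with the \emph{forced flips}, i.e., the changes of state that occur
under every admissible field. They form a single monotone system, whose rest
points other than consensus are precisely the partitions that indecomposability
excludes. Any sequence of forced flips is valid for all fields by definition,
and any rest point will do. Hence there is no extremal equilibrium to construct,
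no case distinction, and no path to transfer. What remains is two lemmas of a
few lines each, which serve all four parts of the theorem.

Our way of reaching a rest point, first up and then down, is well known. It is
used for a fixed game in \cite[Proposition 2(i)]{ACFV} and for majority dynamics
by Bredereck and Elkind \cite{BE}. Neary \cite{Neary} studies such compositions
of one-directional processes in super-modular games. Reachability of equilibria
under strategic complementarities was established in \cite{FM,KTY}, and
reachability of fixed points in monotone Boolean networks by Melliti, Regnault,
Richard, and Sen\'e \cite{MRRS13} (see also \cite{MRRS16}). Once forced flips
are recognized as a monotone system, our Lemma~\ref{lem:path} is an instance of
the latter result, but we prove it directly. From \cite{ACFV} we keep the idea
of waiting for the clocks to follow a path that is valid for all fields, and the
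alternating signal that produces oscillations. None of the results just cited is
invoked in our proofs.

Section~\ref{sec:main} describes the model and states the theorem.
Section~\ref{sec:forced} introduces forced flips and proves the two lemmas.
Section~\ref{sec:robust} deduces the theorem and then collects some by-products.
Section~\ref{sec:conclusion} concludes.

\subsection{Notation}
Inequalities between vectors hold entry by entry, so $u\ngeq v$ means that
$u_i<v_i$ for some $i$. We write $u\wedge v$ for the entry-wise minimum and
$\one$ for the all-one vector. In superscripts, $\pm1$ is shortened to $\pm$. A
\emph{box} is a set
\begin{equation}\label{eq:box}
\mc H=\{h:\ h^-\le h\le h^+\}\,,
\end{equation}
where $h^-\le h^+$ are two real vectors. A single point is a box.

\section{Problem statement and main results}\label{sec:main}

A network $\mc G$ consists of a set $\mc V$ of $n\ge1$ agents and a nonnegative
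matrix $W$ in $\R^{\mc V\times\mc V}$ with zero diagonal, not necessarily
symmetric. Its out-degree vector is $w=W\one$. The configuration space is
$\mc X=\{\pm1\}^{\mc V}$. The configurations $\pm\one$ are called
\emph{consensus}, and all the others \emph{coexistent}.

The external field is a measurable signal $h(t)$, $t\ge0$, with values in
$\R^{\mc V}$. The agents have independent rate-$1$ Poisson clocks, and the
configuration $X(t)$ of the LTD changes only when one of them ticks. If the
clock of agent $i$ ticks at time $t$ and $X(t^-)=x$, then she takes the sign of
$(Wx)_i+h_i(t)$ as her state, keeping $x_i$ if this quantity is zero. In other
words, she \emph{flips} from $x_i$ to $-x_i$ if and only if
\begin{equation}\label{eq:rule}
x_i\big((Wx)_i+h_i(t)\big)<0\,.
\end{equation}
A configuration is \emph{absorbing} if it is never left once it is reached.

\begin{definition}[\cite{ACFV}]\label{def:indec}
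The network $\mc G$ is \emph{$(h^-,h^+)$-indecomposable} if, whenever $\mc V$ is
split into two nonempty disjoint sets $\mc V^+$ and $\mc V^-$, some sign $s$ and
some agent $i$ in $\mc V^s$ satisfy
\begin{equation}\label{eq:indec}
w_i^s+sh_i^s<w_i^{-s}\,,\qquad\text{where }\
w_i^{\pm}=\sum_{j\in\mc V^\pm}W_{ij}\,.
\end{equation}
\end{definition}

This condition cannot be dispensed with, as observed in
\cite[Proposition 1]{ACFV}.

\begin{proposition}\label{prop:necessary}
If $\mc G$ is not $(h^-,h^+)$-indecomposable, then some coexistent configuration
is absorbing under some constant field in the box \eqref{eq:box}.
\end{proposition}
\begin{proof}See Section~\ref{sec:dictionary}.\end{proof}

The following is \cite[Theorem 1]{ACFV}. It is stated there with strict
inequalities in place of $\ge$ in points (ii) and (iii), so the present version
contains the original one.

\begin{theorem}\label{theo:main}
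Let $\mc G$ be $(h^-,h^+)$-indecomposable and let $\mc H$ be the box
\eqref{eq:box}. For every field with values in $\mc H$ and every initial
configuration, almost surely there is a time $t^*\ge0$ such that:
\begin{enumerate}
\item[(i)] $X(t^*)\in\{\pm\one\}$;
\item[(ii)] if $w\ge-h^-$ and $w\ge h^+$, then $X(t)\in\{\pm\one\}$ for all
$t\ge t^*$;
\item[(iii)] if $w\ge-ah^{-a}$ and $w\ngeq ah^{-a}$ for some $a=\pm1$, then
$X(t)=a\one$ for all $t\ge t^*$.
\end{enumerate}
In addition:
\begin{enumerate}
\item[(iv)] if $w\ngeq-h^-$ and $w\ngeq h^+$, then there is a deterministic
field with values in $\mc H$ under which, from every initial configuration,
$X(t)$ almost surely visits each of $+\one$ and $-\one$ infinitely often.
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:proof}.\end{proof}

\section{Forced flips}\label{sec:forced}

In this section $\mc H$ is an arbitrary box as in \eqref{eq:box}, and the
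network is not assumed to be indecomposable.

\subsection{Forced agents and indecomposability}\label{sec:dictionary}

\begin{definition}\label{def:forced}
Agent $i$ is \emph{forced} at a configuration $x$ if $x_i((Wx)_i+h_i)<0$ for
every $h$ in $\mc H$ or, equivalently, if
\begin{equation}\label{eq:forced}
x_i\big((Wx)_i+h_i^{x_i}\big)<0\,.
\end{equation}
A flip of a forced agent is a \emph{forced flip}. The set of configurations at
which no agent is forced is denoted by $\mc S(\mc H)$.
\end{definition}

Identify $x$ with the partition $\mc V^\pm=\{j:x_j=\pm1\}$. For $i$ in
$\mc V^s$, the left-hand side of \eqref{eq:forced} equals
$w_i^s-w_i^{-s}+sh_i^s$. So \eqref{eq:indec} and \eqref{eq:forced} are the same
inequality, and
\begin{equation}\label{eq:dictionary}
\mc G\text{ is $(h^-,h^+)$-indecomposable}
\iff\mc S(\mc H)\subseteq\{\pm\one\}\,.
\end{equation}
Proposition~\ref{prop:necessary} follows at once, since any $x$ in
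$\mc S(\mc H)$ is absorbing under the constant field with entries $h_i^{x_i}$.

\subsection{Reaching a configuration with no forced agent}

\begin{lemma}\label{lem:path}
From every configuration, some sequence of at most $2n$ forced flips leads to
$\mc S(\mc H)$.
\end{lemma}
\begin{proof}
In a first phase, flip forced agents in state $-1$, one at a time, for as long
as there are any. In a second phase, do the same with forced agents in state
$+1$. Each phase has at most $n$ flips. When the first phase ends, the current
configuration $y$ satisfies
\begin{equation}\label{eq:invariant}
(Wy)_j+h_j^-\le0\qquad\text{whenever }y_j=-1\,.
\end{equation}
Every flip of the second phase preserves \eqref{eq:invariant}. Indeed, it
increases no entry of $Wy$, because $W\ge0$, and the agent $i$ who moves to
state $-1$ already had
\[
(Wy)_i+h_i^-\le(Wy)_i+h_i^+<0\,.
\]
At the end, no agent in state $+1$ is forced, by the stopping rule, and no agent
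in state $-1$ is forced, by \eqref{eq:invariant}.
\end{proof}

The order of the flips matters, as the next example shows.

\begin{example}
Let $\mc V=\{1,2,3\}$, let $W_{12}=W_{23}=W_{31}=1$ be the only nonzero weights,
and let $h^\pm=\pm\frac12\one$. An agent is forced exactly when she disagrees
with her out-neighbor, so the network is indecomposable. The forced flips
\[
(+,-,-)\to(+,-,+)\to(-,-,+)
\]
merely rotate the configuration, and they can be continued forever. The
procedure of Lemma~\ref{lem:path} flips agent $3$ and then agent $2$, and it
stops at $+\one$.
\end{example}

\begin{lemma}\label{lem:clocks}
Let $K$ be an infinite set of nonnegative integers, and suppose that
$h(t)\in\mc H$ whenever $k<t\le k+1$ with $k\in K$. Then, almost surely,
$X(k+1)\in\mc S(\mc H)$ for infinitely many $k$ in $K$.
\end{lemma}
\begin{proof}
Fix $k$ in $K$ and condition on the history up to time $k$. Let
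$i_1,\dots,i_l$, with $0\le l\le2n$, be the agents flipped by
Lemma~\ref{lem:path} starting from $X(k)$. The ticks in $(k,k+1]$ are
independent of the history. Their number is Poisson with mean $n$, and they
belong to independent uniformly distributed agents. So they are exactly those of
$i_1,\dots,i_l$, in this order, with probability
\[
\frac{e^{-n}n^l}{l!}\cdot\frac1{n^l}\ \ge\ p:=\frac{e^{-n}}{(2n)!}\,.
\]
In that event every tick finds its agent forced and flips her, whatever the
field is, so that $X(k+1)\in\mc S(\mc H)$.

By successive conditioning, the probability that $X(k+1)\notin\mc S(\mc H)$ for
each of $m$ given values of $k$ in $K$ is at most $(1-p)^m$. Hence, for every
$k_0$, the probability that this happens for all $k\ge k_0$ in $K$ is zero.
\end{proof}

\section{Robust stability}\label{sec:robust}

\subsection{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

(i) By Lemma~\ref{lem:clocks} with $K=\{0,1,2,\dots\}$, almost surely there is a
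time $t^*$ with $X(t^*)\in\mc S(\mc H)$. By \eqref{eq:dictionary}, $X(t^*)$ is a
consensus.

(ii) At a consensus $x=a\one$ we have
\begin{equation}\label{eq:consensus}
x_i\big((Wx)_i+h_i\big)=w_i+ah_i\,.
\end{equation}
The least value of $ah_i$ on $\mc H$ is $ah_i^{-a}$, so $a\one$ is absorbing if
$w\ge-ah^{-a}$. The hypothesis says that this holds for both values of $a$.

(iii) As in point (ii), $a\one$ is absorbing. Some agent $i$ has
$w_i<ah_i^{-a}$, which by \eqref{eq:forced} means that she is forced at
$-a\one$. Thus $-a\one\notin\mc S(\mc H)$, and so $X(t^*)=a\one$.

(iv) For $k<t\le k+1$, let $h(t)=h^+$ if $k$ is even and $h(t)=h^-$ if $k$ is
odd; put $h(0)=h^+$. An agent who is forced for $\mc H$ is also forced for the
one-point box $\{h^+\}$, so
\[
\mc S(\{h^+\})\subseteq\mc S(\mc H)\subseteq\{\pm\one\}\,.
\]
Since $w_i<h_i^+$ for some $i$, \eqref{eq:consensus} shows that
$-\one\notin\mc S(\{h^+\})$. Lemma~\ref{lem:clocks}, applied to the box
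$\{h^+\}$ and the even integers, now shows that almost surely $X(k+1)=+\one$ for
infinitely many $k$. In the same way, $w_j<-h_j^-$ for some $j$ gives
$\mc S(\{h^-\})\subseteq\{-\one\}$, and the odd integers yield $X(k+1)=-\one$
for infinitely many $k$.\hfill$\square$

\subsection{Further consequences}

Nothing in this subsection is needed for Theorem~\ref{theo:main}. We first
recover the other central result of \cite{ACFV}, namely its Theorem 4(i). In the
coordination game with utilities $u_i(x)=x_i((Wx)_i+h_i)$, a flip of agent $i$
changes the sign of her utility. A sequence of forced flips is therefore an
improvement path for every $h$ in $\mc H$, which is called a \emph{robust
improvement path} in \cite{ACFV}. The truncation used below is that of
\cite[Lemma 5(iv)]{ACFV}.

\begin{corollary}\label{coro:short}
If $\mc G$ is $(h^-,h^+)$-indecomposable, then from every configuration $x$ a
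consensus is reached by at most $n$ forced flips, all in the same direction.
\end{corollary}
\begin{proof}
Run the procedure of Lemma~\ref{lem:path} from $x$, and let
$y^{(0)}\ge\dots\ge y^{(l)}$ be the configurations of its second phase. Then
$x\le y^{(0)}$, and $y^{(l)}$ is a consensus by \eqref{eq:dictionary}. If
$y^{(l)}=+\one$, then $y^{(0)}=+\one$ and the first phase is the required
sequence. Otherwise, the configurations $x\wedge y^{(k)}$ decrease from $x$ to
$-\one$. Each step either changes nothing or flips the same agent as the second
phase does. That flip is still forced, because
$W(x\wedge y^{(k)})\le Wy^{(k)}$.
\end{proof}

\begin{remark}
For clocks with arbitrary rates $\lambda_i>0$, the probability computed in
Lemma~\ref{lem:clocks} becomes
$e^{-\sum_i\lambda_i}\lambda_{i_1}\cdots\lambda_{i_l}/l!$. This is again bounded
away from zero, so Theorem~\ref{theo:main} is unchanged. Moreover, that event is
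defined by $X(k)$ and the clocks alone. Points (i)--(iii) thus also hold when
$h(t)$ is chosen in $\mc H$ by feedback from the ticks up to time $t$.
\end{remark}

\begin{remark}\label{rem:supermodular}
The two lemmas do not need linearity. Replace $(Wx)_i+h_i$ by any function
$\Delta_i(x,h)$ that is nondecreasing in $x$, with $h$ in an arbitrary nonempty
set, and call $i$ forced if $x_i\Delta_i(x,h)<0$ for all $h$. Both proofs carry
over, with \eqref{eq:invariant} read as follows: whenever $y_j=-1$, there is
some $h$ with $\Delta_j(y,h)\le0$. So point (i) of Theorem~\ref{theo:main} holds
for the strict improvement dynamics of any family of binary super-modular games
in which every coexistent configuration has a forced agent.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have given an elementary proof of the robust consensus theorem of \cite{ACFV}
for linear threshold dynamics on directed weighted networks. The flips that no
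admissible field can prevent form a monotone system of their own, and
indecomposability says that this system can only come to rest at a consensus.
One upward phase and one downward phase bring it to rest. The extension to more
general super-modular games is raised as a problem in \cite{ACFV}.
Remark~\ref{rem:supermodular} gives a sufficient condition in the binary case,
while larger action sets are not treated here.

\end{document}
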